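\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}
\title{Exact Flipping-Time Laws in Extremely Diluted Non-Monotonic Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how long individual neurons keep their state in the extremely
diluted Hebbian network with reverse-wedge neurons and parallel updating. Along
any orbit of the overlap, chaotic or not, the local field is shown to be the sum
of a frozen Gaussian field and a white noise. It follows that the fraction of
neurons that have not flipped for $w$ steps always decays to zero, with a law
selected by the symmetry of the attractor. The decay is a power law if and only
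if the attractor is disjoint from its mirror image, and the exponent is obtained
exactly. On a symmetric, exponentially mixing attractor the decay is
$2^{-w+o(w)}$, whatever the parameters. Where the chaotic attractor splits, it
is a stretched exponential with an explicit exponent. This answers a question of
Mainieri and Erichsen, and shows that the freezing they observed is not permanent
in the limit in which their flow equation holds.
\end{abstract}

\section*{1. Introduction}

\noindent
In the Hopfield model \cite{Hopfield}, noiseless retrieval ends with every neuron
at rest. With asymmetric synapses the neurons may go on moving forever
\cite{SCS}, and the overlap with a pattern gives only part of the picture. The
extremely diluted network of Derrida, Gardner and Zippelius \cite{DGZ} is the
natural place to compare the two levels of description, since its overlap obeys
a closed equation and its local fields are Gaussian \cite{Coolen}.

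Non-monotonic neurons make the overlap itself oscillate or become chaotic
\cite{BV,CMNS}. Mainieri and Erichsen \cite{ME} obtained the phase diagram of the
diluted reverse-wedge network, and simulated the distribution $P(w)$ of the time
elapsed since a neuron last flipped. They found three regimes: exponential decay,
a slower decay after the chaotic attractor splits in two, and freezing of part of
the neurons. They concluded that freezing is tied to the structure of the
attractor, and left the decay law of the second regime as an open problem. The
results that come closest to this problem are the following.

For monotonic neurons at a retrieval fixed point, Derrida \cite{Derrida}
calculated the distribution of time-averaged activities and found it continuous.
The separation of a stationary field into persistent and fluctuating parts is
used in \cite{HC} for graded neurons. A dynamical mean-field theory of
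non-monotonic associative memory is given in \cite{KM}. The probability of not
flipping was recently estimated for the fully connected Hopfield model
\cite{HCS}.

In probability theory, the chance that a Gaussian sequence stays above a level is
called persistence. With a constant correlation $q$, it decays with the exponent
$(1-q)/q$ \cite{RR,PSZ}. For stationary fields with a spectral singularity, its
logarithm is governed by a capacity, as shown for the free field in \cite{BDZ}
and in great generality in \cite{FFM}. These theorems assume stationarity. Along
a chaotic orbit of the overlap, the mean and the covariance of the field both
vary irregularly in time.

The aim of this paper is to derive the decay law for such orbits. We first find
an exact representation of the local field. It uses the correspondence between
iterated Gaussian kernels and branching processes, known from the theory of deep
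networks \cite{LT}. From it we obtain the laws on both sides of the splitting
transition and on the transition line itself. The power-law exponent is a
capacity, in the spirit of \cite{BDZ,FFM}, but it is the capacity of the set of
orbits on the attractor. All results are analytical.

\section*{2. Dynamics of the diluted network}

The network has $N$ neurons $S_i=\pm1$, updated in parallel by
\begin{equation}
S_i(t+1)=F\Big(\sum_{j\ne i}J_{ij}S_j(t)\Big),\qquad
J_{ij}=\frac{C_{ij}}{C}\sum_{l=1}^p\xi_i^l\xi_j^l ,
\end{equation}
where, for a threshold $\theta>0$,
\begin{equation}
F(h)=\sgn(h)-\sgn(h-\theta)-\sgn(h+\theta).
\end{equation}
Either value $\pm1$ may be used at the three jumps. The $\xi_i^l$ are independent
unbiased signs. The $C_{ij}\in\{0,1\}$ are independent over ordered pairs, with
mean $C/N$. We take
\begin{equation}
N,C\to\infty,\qquad \ln C/\ln N\to0,\qquad p/C\to\alpha>0,
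\label{limit}
\end{equation}
before any long-time limit. Put $\sigma_i(t)=\xi_i^1S_i(t)$. The $\sigma_i(0)$
are independent of each other and of the disorder, with mean $m_0\in(-1,1)$.

Throughout, $\zeta$ is a standard normal variable, with density $\varphi$ and
distribution function $\Phi$. The sign $\asymp$ means equality up to factors
bounded above and below. The flow equation of \cite{DGZ,ME} is $m_{t+1}=f(m_t)$,
with
\begin{equation}
f(x)=\E F(x+\sqrt\alpha\,\zeta)
=\erf\frac{x}{\sqrt{2\alpha}}-\erf\frac{x-\theta}{\sqrt{2\alpha}}
-\erf\frac{x+\theta}{\sqrt{2\alpha}}.
\end{equation}
(The factors $1/2$ in Eq.~(8) of \cite{ME} are a misprint, as the limit
$\theta\to\infty$ quoted there shows.)

The normalized Hermite coefficients of $F(x+\sqrt\alpha\,\zeta)$ are
$f_k(x)=\alpha^{k/2}f^{(k)}(x)/\sqrt{k!}$, and $\sum_kf_k(x)^2=1$. For standard
normals $\zeta,\zeta'$ with correlation $q$, Mehler's formula gives
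\begin{equation}
\Psi(x,y,q)\equiv\E\,F(x+\sqrt\alpha\,\zeta)F(y+\sqrt\alpha\,\zeta')
=\sum_{k\ge0}f_k(x)f_k(y)q^k.
\label{mehler}
\end{equation}

Consider now finite rooted ordered trees $T$, with $|T|$ vertices. We write
$T=[T_1,\dots,T_k]$ when the root has the subtrees $T_1,\dots,T_k$, and $\bullet$
for the single vertex, which is the case $k=0$. Let $e$ be the unit vector of
$\bullet$ in the space $\ell^2$ over trees. Define vectors $a_t$ by $a_0=m_0e$ and
\begin{equation}
a_{t+1}([T_1,\dots,T_k])=f_k(m_t)\prod_{i=1}^ka_t(T_i).
\label{amp}
\end{equation}
In particular $a_t\cdot e=m_t$. Put
\begin{equation}
Q_t=|a_t|^2,\qquad s_t=\sqrt{1-Q_t},\qquad v_t=a_t/s_t.
\end{equation}

\begin{theorem}
There are constants $\rho<1<z$ such that, for all $t$,
\begin{equation}
\sum_Tz^{|T|}a_t(T)^2\le\rho.
\label{tail}
\end{equation}
In the limit (\ref{limit}), the empirical law of the histories
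$(\sigma_i(1),\dots,\sigma_i(n))$ converges in probability, for each $n$, to the
law of
\begin{equation}
\sigma(t+1)=F\big(m_t+\sqrt\alpha\,[\,a_t\cdot g+s_t\eta_t\,]\big),
\label{site}
\end{equation}
where all the $g(T)$ and $\eta_t$ are independent standard normals.
\end{theorem}

Thus each neuron carries a vector $g$ that never changes, and given $g$ its
states at different times are independent.

\begin{proof}
Let $\psi_x(q)=\Psi(x,x,q)$. Since $F$ has jumps, it is not in the Gaussian
Sobolev space, so $\sum_kkf_k(x)^2=\infty$. Hence $(1-\psi_x(q))/(1-q)$ increases
to infinity as $q\uparrow1$. By compactness there is $\rho\in(m_0^2,1)$ with
$\max_{|x|\le1}\psi_x(\rho)<\rho$. Choose $z>1$ with $zm_0^2\le\rho$ and
$z\psi_x(\rho)\le\rho$ for $|x|\le1$. The sum $\Sigma_t$ in (\ref{tail}) obeys
$\Sigma_{t+1}=z\psi_{m_t}(\Sigma_t)$, which proves (\ref{tail}).

The Gaussian limit follows the argument of \cite{DGZ}. With probability tending
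to one, two given sites have $N^{o(1)}$ ancestors within $n$ steps, and these can
be coupled to two independent trees with Poisson($C$) inputs per vertex. It is
therefore enough to find the limiting law at a root $i$. Its field, multiplied by
$\xi_i^1$, is
\[
\frac1C\sum_j\sigma_j(t)+\frac1C\sum_jY_jS_j(t),\qquad
Y_j=\sum_{l\ge2}\xi_i^1\xi_i^l\xi_j^l ,
\]
with $j$ running over the inputs. Given the patterns and the initial state at
$i$, different inputs contribute independent, identically distributed terms.

Reversing one pattern $l\ge2$ throughout the subtree of $j$ does not alter $S_j$.
Consequently
\[
\E\,Y_jS_j(t)=0,\qquad
\E\,Y_j^2S_j(t)S_j(t')=(p-1)\,\E\,\sigma_j(t)\sigma_j(t').
\]
Also $\E Y_j^4\le3p^2$. By Lyapunov's central limit theorem and induction on time,
the fields converge jointly to $m_t+\sqrt\alpha Z_t$. Here $Z$ is a centered
Gaussian sequence, independent of $\sigma(0)$, with covariance
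$q(t,t')=\E\,\sigma(t)\sigma(t')$. The jumps of $F$ have probability zero in the
limit, and $F$ is odd elsewhere, so $\sigma(t+1)=F(m_t+\sqrt\alpha Z_t)$.

It follows that $q(t,0)=m_tm_0$ for $t\ge1$, and that
\[
q(t+1,t'+1)=\Psi\big(m_t,m_{t'},q(t,t')\big).
\]
By (\ref{mehler}) and (\ref{amp}), $a_t\cdot a_{t'}$ satisfies the same two
equations. So $q(t,t')=a_t\cdot a_{t'}$ for $t\ne t'$, while $q(t,t)=1$. This is
the covariance of $a_t\cdot g+s_t\eta_t$.
\end{proof}

We turn to long times. Let $\mu$ be an ergodic invariant probability measure of
$f$. We call its support $A$ the attractor, and call $\mu$ symmetric if it is
invariant under $x\mapsto-x$. Let $\Omega$ be the compact set of two-sided orbits
$\mathbf x=(x_t)_{t\in\mathbb Z}$ in $A$, and $\hat\mu$ the stationary ergodic law
on $\Omega$ with marginal $\mu$. This law has full support, because any finite
stretch of an orbit is a continuous function of its first point. On $\Omega$, the
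solution of the recursion (\ref{amp}) is
\begin{equation}
a_t(T)=\prod_{u\in T}f_{k(u)}\big(x_{t-1-d(u)}\big),
\label{product}
\end{equation}
where the vertex $u$ has depth $d(u)$ and $k(u)$ children.

The bound (\ref{tail}) still holds, by the same induction applied to the height
of the trees. Hence $a_0$ and $v_0$ are continuous maps from $\Omega$ to $\ell^2$.
Since $f_k(-x)=(-1)^{k+1}f_k(x)$ and $\sum_u(k(u)+1)=2|T|-1$, they are odd:
\begin{equation}
a_t(-\mathbf x)=-a_t(\mathbf x).
\label{odd}
\end{equation}

The two-sided orbits describe the long-term behavior from any $m_0$ whose time
averages converge to $\mu$. Indeed, for $|T|\le n\le t$, Eqs.~(\ref{amp}) and
(\ref{product}) give the same continuous function of the overlap at time $t-n$.
The larger trees have total squared amplitude at most $z^{-n}$. So the
distribution over $t$ of any finite block $(a_{t-w},\dots,a_t)$ converges to its
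law under $\hat\mu$.

For part of the results we need a mixing property.

\medskip\noindent
{\bf (M)} The measure $\mu$ is the average of probability measures
$\mu_1,\dots,\mu_K$, cyclically permuted by $f$. There are $B,\delta>0$ such that,
for Lipschitz $U$, bounded $V$ and all $i,n$,
\[
\big|\mathrm{Cov}_{\mu_i}(U,V\circ f^{Kn})\big|
\le Be^{-\delta n}\|U\|_{\rm Lip}\|V\|_\infty .
\]

Every periodic orbit satisfies (M). For chaotic attractors we use the following
known result \cite{BLS,RS,MS}. Take a $C^3$ interval map with finitely many
critical points, all quadratic, with no attracting or neutral cycle, and with
derivatives growing exponentially along the orbits of the critical values. It has
an ergodic absolutely continuous invariant measure. If every subinterval
eventually covers the whole interval, this measure is unique, is equivalent to
Lebesgue measure, and satisfies (M) with $K=1$.

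To locate such attractors, note that
\[
f'(x)=\sqrt{2/(\pi\alpha)}\;e^{-x^2/2\alpha}\,
\big[1-b_0\cosh(\theta x/\alpha)\big],\qquad b_0=2e^{-\theta^2/2\alpha}.
\]
Suppose $b_0<1$. Then $f$ has two quadratic critical points $\pm m_c$ and one
positive zero $m_z>m_c$. Moreover,
\[
\frac{d^2}{dy^2}\ln|1-b_0\cosh y|
=-\frac{b_0(\cosh y-b_0)}{(1-b_0\cosh y)^2}<0 .
\]
So $(\ln|f'|)''<0$, which implies that $f$ has negative Schwarzian derivative and
is concave on $[0,m_c]$. The interval $[0,m_z]$ is invariant exactly when
$f(m_c)\le m_z$. We call
\begin{equation}
f(m_c)=m_z
\label{line}
\end{equation}
the {\em splitting line}. At fixed $\theta/\sqrt\alpha$, the value $f(m_c)$ is
constant and $m_z$ is proportional to $\sqrt\alpha$. The line is therefore crossed
at exactly one value $\alpha_s$.

\begin{proposition}
Fix $\theta/\sqrt\alpha>\sqrt{2\ln2}$. The map $f$ has an ergodic absolutely
continuous invariant measure of each of the following kinds:
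(i) at $\alpha_s$, one with $A=[0,m_z]$ that satisfies (M) and
$\mu[0,\epsilon]\asymp\sqrt\epsilon$ as $\epsilon\to0$;
(ii) at some $\alpha<\alpha_s$, a symmetric one that satisfies (M);
(iii) at values $\alpha>\alpha_s$ arbitrarily close to $\alpha_s$, one with
$A\subset(0,m_z)$.
\end{proposition}

\begin{proof}
In each case we find an invariant interval whose critical points and endpoints
land on repelling fixed points. Singer's theorem then excludes attracting and
neutral cycles, and there are no wandering intervals \cite{MS}. If, in addition,
there is a Markov partition with a primitive transition matrix, every subinterval
contains a cylinder and so eventually covers the whole interval. The origin is
repelling in all three cases, since $f'(0)\ge f(m_c)/m_c>1$.

(i) Here $m_c\mapsto m_z\mapsto0$, and both branches cover $[0,m_z]$. The quoted
result gives $\mu$ and (M). Every branch of $f^n$ is onto, so by the Koebe
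principle \cite{MS} the densities of the images of Lebesgue measure have uniformly
bounded ratios near $m_c$. The time averages of these images converge to $\mu$.
Hence $\mu$ is comparable to Lebesgue measure near $m_c$. If $\epsilon'$ is the
preimage of $\epsilon$ on the increasing branch, invariance applied twice gives
$\mu(\epsilon',\epsilon]\asymp\sqrt\epsilon$. Summing over successive preimages
gives the estimate.

(ii) As $\alpha$ decreases from $\alpha_s$ to $0$, the quantity $f^2(m_c)+m_z$
passes from a positive value to $-1$. Take $\alpha$ where it vanishes. Then
$[0,m_c]$ and $[m_c,m_z]$ both map onto $[0,f(m_c)]$, and $[m_z,f(m_c)]$ maps onto
$[-m_z,0]$. With their mirror images, these intervals form a primitive Markov
partition. The measure is unique, and therefore symmetric.

(iii) The fixed point in $(m_c,m_z)$ is repelling at $\alpha_s$, hence also
nearby. Its successive preimages on the increasing branch depend continuously on
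$\alpha$ and tend to $0$. As $\alpha$ rises above $\alpha_s$, the value $f^2(m_c)$
rises from $0$, and so meets these preimages at values of $\alpha$ accumulating at
$\alpha_s$. At such values use the interval $[f^2(m_c),f(m_c)]$.
\end{proof}

\section*{3. Distribution of flipping times}

As in \cite{ME}, let $P(w)$ be the fraction of neurons whose last flip occurred
$w$ steps ago. Its tail $\Pi(w)$ is the fraction whose last $w+1$ states agree,
so that $P(w)=\Pi(w)-\Pi(w+1)$. Define
\[
r(y,s)=\Prob\big[F(\sqrt\alpha\,(y+s\zeta))=-1\big],\qquad
y_t=a_t\cdot(g+e/\sqrt\alpha).
\]
Since $r(-y,s)=1-r(y,s)$, Theorem 1 gives the exact formula
\begin{equation}
\Pi(w)=\sum_\pm\E\prod_{t\in W}r(\pm y_t,s_t),
\label{Pi}
\end{equation}
where $W$ consists of the $w+1$ times at which the relevant fields act. For a
two-sided orbit we take $W=\{-w,\dots,0\}$. The orbit is held fixed in
(\ref{Pi}), as it is in a single run of the network. Finally, put
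\begin{equation}
\kappa=\alpha f'(0)^2=\frac2\pi\Big(1-2e^{-\theta^2/2\alpha}\Big)^2<1 .
\end{equation}

\begin{theorem}
{\rm (a) No freezing.} For every $\alpha,\theta>0$ and $|m_0|<1$ there is
$\gamma_0>0$ such that $\Pi(w)\le w^{-\gamma_0}$ for large $w$, uniformly in the
position of $W$.

In (b)--(d), $\mu$ is ergodic, and the asymptotics as $w\to\infty$ hold for
$\hat\mu$-almost every orbit.

{\rm (b) Power law.} One has
\begin{equation}
\lim_{w\to\infty}\frac{\ln\Pi(w)}{\ln w}=-\gamma,\qquad
\frac1\gamma=\min_\nu\Big|\int_\Omega v_0\,d\nu\Big|^2 ,
\label{gamma}
\end{equation}
where $\nu$ runs over the probability measures on $\Omega$. The exponent $\gamma$
is finite if and only if $A\cap(-A)=\emptyset$.

{\rm (c) Exponential law.} If $\mu$ is not symmetric, then $\ln\Pi(w)=o(w)$. If
$\mu$ is symmetric and satisfies (M), then
\begin{equation}
\Pi(w)=2^{-w+o(w)},\qquad P(w)=2^{-w+o(w)}.
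\label{two}
\end{equation}

{\rm (d) Transition.} On the splitting line, for the measure of Proposition 1(i),
\begin{equation}
\Pi(w)=\exp\big(-w^{\beta+o(1)}\big),\qquad
\beta=\frac{4\ln\kappa}{4\ln\kappa+\ln\alpha}\in(0,1).
\label{beta}
\end{equation}
If a point of the line is approached from the side $f(m_c)<m_z$, with attractors
$A\subset(0,m_z)$ such that $\min A\to0$, then
\begin{equation}
\gamma=(\min A)^{-2\ln\kappa/\ln\alpha+o(1)}.
\label{diverge}
\end{equation}
\end{theorem}

By Proposition 1, each of the three laws occurs on a chaotic attractor. The trees
are not needed to evaluate $\gamma$: the product
$a_0(\mathbf x)\cdot a_0(\mathbf x')$ is the limit of the iteration
$q\mapsto\Psi(x_t,x'_t,q)$, started from $q=0$ in the remote past. For a cycle of
length $K$, Eq.~(\ref{gamma}) is a quadratic minimization in $K$ variables.

\medskip\noindent
{\bf Two inequalities.} Put $b=(1+\theta)/\sqrt{\alpha(1-\rho)}$. The set where
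$F=-1$ lies between the half-lines $h>\theta$ and $h\ge-\theta$. Hence
\begin{equation}
r(y,s_t)\ge\Phi(y/s_t-b),\qquad r(\pm y_t,s_t)\le\Phi(\pm v_t\cdot g+b).
\label{sandwich}
\end{equation}

For $0\le\omega\le\varphi(u)$ one has $\Phi(y)\le e^{\omega(y-u)}$ for all $y$.
This is trivial for $y\ge u$. For $y<u$ it follows from the tangent to the concave
function $\ln\Phi$ at $u$. Averaging over $g$ in (\ref{Pi}), we find, for any $u$
and any weights $0\le\omega_t\le\varphi(u)$,
\begin{equation}
\ln\Pi(w)\le\ln2+\frac12\Big|\sum_{t\in W}\omega_tv_t\Big|^2
-(u-b)\sum_{t\in W}\omega_t .
\label{upper}
\end{equation}

For a lower bound, fix $0<\epsilon\le1/2$ and $c\in\ell^2$. Choose $\delta>0$ and
$n$ with $\delta^2+z^{-n}\le\epsilon^2(1-\rho)$. Change the Gaussian law of $g$ so
that its mean is $c-e/\sqrt\alpha$ and the components with $|T|\le n$ have variance
$\delta^2$. There are at most $4^n$ such components, so the relative entropy is at
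most $\frac12|c-e/\sqrt\alpha|^2+B_\epsilon$, with $B_\epsilon=4^n\ln(1/\delta)$.

Under the new law, $y_t$ has mean $a_t\cdot c$ and, by (\ref{tail}), standard
deviation at most $\epsilon s_t$. Jensen's inequality, (\ref{sandwich}) and the
convexity of $-\ln\Phi$ give
\begin{equation}
\ln\Pi(w)\ge-\frac12|c-e/\sqrt\alpha|^2-B_\epsilon
-\sum_{t\in W}L(v_t\cdot c-b),
\label{lower}
\end{equation}
where $L(u)=-\E\ln\Phi(u+\epsilon\zeta)$. This function is decreasing, and
\begin{equation}
L(u)=O(1+u^2),\qquad
L(u)=O\big(e^{-u^2/(2+2\epsilon^2)}\big)\quad\text{for }u\ge0 .
\label{L}
\end{equation}
For the second bound, use $-\ln\Phi(y)\le e^{-y^2/2}$ when $y\ge0$. By the
Cauchy--Schwarz inequality, the event $u+\epsilon\zeta<0$ contributes only
$O(e^{-u^2/4\epsilon^2})$.

\medskip\noindent
{\bf Proof of (a).} Let $\gamma_1=(1-\rho)/\rho$, so that $|v_t|^2\le1/\gamma_1$.
Take $u=\sqrt{\ln w}$ and $\omega_t=\gamma_1u/(w+1)$ in (\ref{upper}). This gives
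$\ln\Pi(w)\le-(\gamma_1/2-o(1))\ln w$. \qed

\medskip
To relate $\gamma$ to the position of the attractor, we must know which functions
the frozen field can imitate.

\begin{lemma}
If $\chi$ is odd and continuous on $[-1,1]$, then $\chi(x_{-1})$ is a uniform limit
on $\Omega$ of functions $a_0\cdot c$ with $c\in\ell^2$.
\end{lemma}

\begin{proof}
A root with $k$ leaves has amplitude $f_k(x)x^k$, where $x=x_{-1}$. Since $f$ is
entire, the closed span of these functions contains
\[
f(yx)=\sum_k(y-1)^kx^kf^{(k)}(x)/k!
\]
for every $y>0$. Suppose a finite signed measure $\nu$ on $(0,1]$ annihilates all
of them. Integrating against $y^{-1-\tau}dy$, with $0<\tau<1$, gives
\[
\int_0^\infty f(y)\,y^{-1-\tau}dy\;\int x^\tau d\nu(x)=0 .
\]
The first factor tends to $-\infty$ as $\tau\downarrow0$, because $f(\infty)=-1$.
The second therefore vanishes for small $\tau$, and by analyticity for all
$\tau>0$. Thus $\nu=0$, and the Hahn--Banach theorem completes the proof.
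\end{proof}

\noindent
{\bf Proof of (b).} Fix $0<\gamma'<\gamma$. Since $\hat\mu$ has full support, the
measures with a continuous density with respect to $\hat\mu$ are weakly dense among
the probability measures on $\Omega$. Choose such a density $h$ with
$|\int hv_0\,d\hat\mu|^2<1/\gamma'$, and let $h_t$ be its value on the orbit shifted
by $t$. In (\ref{upper}) take
\[
u^2=2(1-\epsilon)\ln w,\qquad \omega_t=\gamma'uh_t/w .
\]
These weights are admissible for large $w$. The ergodic theorem gives
$\ln\Pi(w)\le-(\gamma'/2-o(1))u^2$. Letting $\epsilon\to0$ and $\gamma'\to\gamma$
proves the upper bound, also when $\gamma=\infty$.

Suppose $\gamma<\infty$, and let $v_*$ be the minimizing vector in (\ref{gamma}).
It is the point nearest the origin in the closed convex hull of $v_0(\Omega)$, so
$v_t\cdot v_*\ge|v_*|^2=1/\gamma$. In (\ref{lower}) take
\[
c=(u+b)\gamma v_*,\qquad u^2=2(1+\epsilon^2)\ln w .
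\]
By (\ref{L}) the sum over $t$ is bounded. Hence
$\ln\Pi(w)\ge-(1+\epsilon^2+o(1))\gamma\ln w$, and (\ref{gamma}) follows.

If $A\cap(-A)$ is empty, some odd continuous function equals $2$ on $A$. Lemma 1
gives $c$ with $v_0\cdot c\ge1$ on $\Omega$, so $\gamma\le|c|^2$. Otherwise
$A\cap(-A)$ is a nonempty compact forward-invariant set, and contains a two-sided
orbit $\mathbf x$. Both $\mathbf x$ and $-\mathbf x$ lie in $\Omega$. By
(\ref{odd}), giving them equal weights makes the integral in (\ref{gamma}) vanish.
\qed

\medskip
Mixing enters only through the next lemma, a coupling of the type used in
\cite{DP}. We condition on the component $\mu_i$ from which $x_0$ is drawn.

\begin{lemma}
Assume (M). Divide $w+1$ consecutive times into residue classes modulo
$\ell=K\lceil\ln^2w\rceil$. There are variables $x_t^*$, distributed as $x_t$ and
independent within each class, such that for some $\delta'>0$ and all large $w$,
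\[
\Prob\Big[\max_t|x_t-x_t^*|>e^{-\delta'\ln^2w}\Big]\le e^{-\delta'\ln^2w}.
\]
\end{lemma}

\begin{proof}
By duality, (M) gives
\[
\E\,\big|\E[U(x_t)\mid x_{t+\ell}]-\E U(x_t)\big|
\le Be^{-\delta\ell/K}\|U\|_{\rm Lip}.
\]
Approximate the indicators of half-lines by ramps of width $\tau$. The mean $L^1$
distance between the conditional and unconditional distribution functions of $x_t$
is then $O(\tau+e^{-\delta\ell/K}/\tau)$. Take $\tau=e^{-\delta\ell/2K}$.

The conditional quantile coupling, with a fresh uniform variable for each $t$,
produces $x_t^*$ with $\E|x_t-x_t^*|=O(\tau)$. It has the law of $x_t$ and is
independent of $x_{t+\ell}$ and of the later uniform variables. These determine all
later $x^*$ in the class, which proves independence. Markov's inequality and a
union bound finish the proof.
\end{proof}

\noindent
{\bf Proof of (c).} If $\mu$ is not symmetric, it is singular with respect to its
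mirror image, since both are ergodic. For any $\delta>0$ there is then a compact
set of measure above $1-\delta$ that is disjoint from its mirror image. Take an odd
continuous $\chi$, with $|\chi|\le1$, equal to $1$ on this set. For $u>1$, Lemma 1
gives $c$ with $|a_t\cdot c-u\chi(x_{t-1})|\le1$. By (\ref{lower}) and (\ref{L}),
\[
\liminf_{w\to\infty} w^{-1}\ln\Pi(w)\ge-L(u-1-b)-O(\delta u^2).
\]
Letting $\delta\to0$ and then $u\to\infty$ proves the first assertion.

For the lower bound in (\ref{two}), use the change of law behind (\ref{lower}) with
$c=0$. Then $y_t$ is centered, with variance at most $\epsilon^2$. Since
$r(0,s)=1/2$ and $|\ln r(y,s)|=O(1+y^2)$, the mean of $\ln r(\pm y_t,s_t)$ tends to
$-\ln2$ as $\epsilon\to0$, uniformly in $t$. By Jensen's inequality, every
prescribed sequence of $w+2$ states has probability at least $2^{-w-o(w)}$. This
bounds $P(w)$ from below, and $P(w)\le\Pi(w)$.

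It remains to bound $\Pi(w)$ from above when $\mu$ is symmetric and satisfies (M).
Put $H=2r-1$. This function is odd in $y$, bounded by $1$, and Lipschitz in $(y,s)$
for $s^2\ge1-\rho$. Also $r\le e^H/2$. Only the projection of $g$ on the span of the
$w+1$ vectors $a_t$ enters (\ref{Pi}). So $y_t=a_t\cdot c$ for a random
$c\in\ell^2$, and for a large constant $R$ we have $|c|\le R\sqrt w$ except with
probability at most $e^{-2w}$. Therefore
\begin{equation}
\Pi(w)\le2^{-w}\big(e^{D_w}+e^{1-w}\big),\qquad
D_w=\sup_{|c|\le R\sqrt w}\;\sum_{t\in W}H(a_t\cdot c,s_t).
\end{equation}
We show that $D_w=o(w)$ almost surely.

First discard the trees with more than $n_1=\lceil2\ln w/\ln z\rceil$ vertices. By
(\ref{tail}) this changes $a_t$ by at most $1/w$. By (\ref{product}), the truncated
vector is an odd function of $x_{t-n_1}$. Its Lipschitz constant is
$e^{O(n_1)}=w^{O(1)}$, because $|f_k|\le1$ and
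$f_k'=\sqrt{(k+1)/\alpha}\,f_{k+1}$. Replace its argument by $x^*_{t-n_1}$, call
the result $\bar a_t$, and let
$H_t(c)=H\big(\bar a_t\cdot c,\sqrt{1-|\bar a_t|^2}\big)$.

By Lemma 2, using $H_t(c)$ changes $D_w$ by $o(w)$, outside events of summable
probability. By the symmetry of $\mu$, the means $\E H_t(c)$ add to zero over any
$K$ consecutive times. It thus suffices to bound the centered sum in each residue
class. A class contains $n\asymp w/\ln^2w$ independent terms.

Write $c=c'+c''$, where $c'$ is carried by the trees with at most
$\frac12\log_4w$ vertices. There are at most $\sqrt w$ of these. By (\ref{tail}),
the part $\bar a_t''$ on the other trees has $|\bar a_t''|^2=O(w^{-\tau})$ for some
$\tau>0$. For fixed $c'$, let
\[
X=\sup_{|c''|\le R\sqrt w}\;\frac1n\sum_{t\in\,\rm class}
\big[H_t(c'+c'')-\E H_t(c'+c'')\big].
\]
Symmetrization with independent signs $\varepsilon_t$, followed by the contraction
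principle \cite{BLM}, gives
\[
\E X=O\Big(\frac{\sqrt w}{n}\,\E\Big|\sum_t\varepsilon_t\bar a_t''\Big|\Big)
=O\big(\sqrt{w^{1-\tau}/n}\,\big)\to0 .
\]
The bounded differences inequality \cite{BLM} gives
$\Prob[X>\E X+\epsilon]\le e^{-n\epsilon^2/2}$.

The possible $c'$ have a net of mesh $1/w$ with $\exp O(\sqrt w\ln w)$ points. As
$\sqrt w\ln w=o(n)$, the union bound over the net and the classes is summable in
$w$. The Borel--Cantelli lemma gives $D_w=o(w)$. \qed

\medskip
At the transition, the decay is controlled by long passages near the origin.
During such a passage the frozen part of the field fades away. The next lemma
measures this from both sides.

\begin{lemma}
Let $f(m_c)\le m_z$, with $(\alpha,\theta)$ close enough to a given point of the
splitting line. The following hold as $j\to\infty$, uniformly in these parameters
and in the two-sided orbits in $[0,m_z]$.

(i) If $x_{-j}\le\alpha^{j/2}$, then $Q_0\le\kappa^{j-o(j)}$.

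(ii) There is $c_j$, independent of the orbit and with $|c_j|^2=O(j\kappa^{-j})$,
such that $a_0\cdot c_j\ge0$ always, and $a_0\cdot c_j\ge1$ if
$x_{-j}>\alpha^{j/2}$.
\end{lemma}

\begin{proof}
Let $\lambda=f'(0)$ and $\lambda_1=f(m_c)/m_c>1$, so that
$\alpha=\kappa/\lambda^2<1$. On $[0,m_c]$, concavity gives
$\lambda_1x\le f(x)\le\lambda x$ and $0\le f_1(x)\le\sqrt\kappa$.

(i) For $-j\le t\le0$ we have $x_t\le\lambda^j\alpha^{j/2}=\kappa^{j/2}$. As
$Q_{t+1}=\sum_kf_k(x_t)^2Q_t^k$, it follows for $-j\le t<0$ that
\[
Q_{t+1}\le\kappa^j+\kappa Q_t+(1-\kappa)Q_t^2 .
\]
Since $Q_t\le\rho<1$, this brings $Q_t$ below any fixed small $\epsilon$ in a
bounded number of steps. From then on $Q_{t+1}\le\kappa^j+(\kappa+\epsilon)Q_t$.
Hence $Q_0=O((\kappa+\epsilon)^j)$.

(ii) The path with $i$ edges has amplitude
$p_i=x_{-i}\prod_{l=1}^if_1(x_{-l})$. For a large constant $B$, consider
\[
\phi=Bx_0-\sum_{i=1}^{j+1}p_i .
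\]
This equals $a_0\cdot c$ with $|c|^2=B^2+j+1$. Note that
$|f_1|\le\E|\zeta|=\sqrt{2/\pi}$, and that $\sum_{i\ge0}(2/\pi)^{i/2}<5$. Fix a small
$\delta>0$ and take $B=6/\delta$. If $x_0\ge\delta$, then $\phi\ge1$.

Suppose $x_0<\delta$. Let $n\le\infty$ be the largest number such that
$x_{-1},\dots,x_{-n}$ all lie in $[0,m_c]$. These points satisfy
$x_{-i}\le\lambda_1^{-i}x_0$. Since $f'(x)=\lambda+O(x^2)$, we have, for $i\le n$,
\[
x_0\asymp\lambda^ix_{-i},\qquad \prod_{l=1}^if_1(x_{-l})\asymp\kappa^{i/2}.
\]
The terms $p_i$ with $i\le n$ add up to at most $5x_0$.

If $n>j$, then $\phi\ge x_0\ge0$. When $x_{-j}>\alpha^{j/2}$, this is at least a
constant times $\kappa^{j/2}$.

If $n\le j$, then $x_{-n-1}>m_c$ and $f(x_{-n-1})<\delta$. For small $\delta$, this
puts $x_{-n-1}$ as close to $m_z$ as we wish. Because $f(m_c)\le m_z$, it also puts
$x_{-n-2}$ close to $m_c$, where $f_1$ vanishes. With
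$G=\prod_{l=1}^nf_1(x_{-l})$, we have
\[
-p_{n+1}=G\,x_{-n-1}|f_1(x_{-n-1})|\asymp G,\qquad
\sum_{i\ge n+2}|p_i|\le5G\,|f_1(x_{-n-2})| .
\]
For small $\delta$ the second expression is less than half of the first. So $\phi$
is at least a constant times $\kappa^{n/2}\ge\kappa^{j/2}$. Taking $c_j$ to be a
constant multiple of $\kappa^{-j/2}c$ proves (ii).
\end{proof}

\noindent
{\bf Proof of (d).} Choose $j=j(w)$ so that
\[
\kappa^{-j}\asymp w\,\alpha^{j/4}\asymp w^\beta ,
\]
which is possible for the value of $\beta$ in (\ref{beta}). Call a time $t\in W$
deep if $x_{t-j}\le\alpha^{j/2}$. By Proposition 1(i), this has probability of order
$\alpha^{j/4}$. The error in Lemma 2 is much smaller than $\alpha^{j/2}$. Chernoff's
bound in each residue class and the Borel--Cantelli lemma therefore show that,
almost surely, the number of deep times is $\asymp w^\beta$.

In (\ref{upper}), take $u=b+1$, with $\omega_t=w^{-\epsilon}$ at deep times and
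$\omega_t=0$ elsewhere, where $0<\epsilon<\beta/2$. By Lemma 3(i), the quadratic
term is at most $w^{\beta-2\epsilon+o(1)}$. The linear term is of order
$w^{\beta-\epsilon}$. Hence $-\ln\Pi(w)\ge w^{\beta-o(1)}$.

In (\ref{lower}), take $c=(\ln w)\,c_j$, so that $|c|^2=O(w^\beta\ln^3w)$. Each deep
time contributes at most $L(-b)$ to the sum. The other times together contribute
at most $(w+1)L(\ln w-b)=o(1)$. This proves (\ref{beta}).

For (\ref{diverge}), choose $j$ with $\alpha^{(j+1)/2}<\min A\le\alpha^{j/2}$. Since
$f(A)=A$, some orbit in $\Omega$ has $x_{-j}=\min A$. Concentrating $\nu$ on it and
using Lemma 3(i) gives $\gamma\ge\kappa^{-j+o(j)}$. By Lemma 3(ii),
$v_0\cdot c_{j+1}\ge1$ on all of $\Omega$, so
$\gamma\le|c_{j+1}|^2=O(j\kappa^{-j})$. \qed

\medskip\noindent
{\bf Fixed points.} In the zero phase $a_t=0$, and $P(w)=2^{-w-1}$ exactly. At a
retrieval fixed point $m>0$, the vector $a_t$ is constant. Its squared norm
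$q\ge m^2$ solves $q=\Psi(m,m,q)$, which by convexity has only one root in $[0,1)$.
Equation~(\ref{Pi}) becomes
\begin{equation}
\Pi(w)=\sum_\pm\E\;r\big(\sqrt q\,\zeta\pm m/\sqrt\alpha,\sqrt{1-q}\big)^{w+1},
\label{fixed}
\end{equation}
and (\ref{gamma}) gives $\gamma=(1-q)/q$, the exponent of the stationary theory
\cite{RR,PSZ,FFM}. Here $P(w)$ is decreasing, so
\[
\frac{\Pi(w)-\Pi(w')}{w'-w}\le P(w)\le\frac{2\,\Pi(\lfloor w/2\rfloor)}{w}
\qquad(w'>w).
\]
Taking $w'=\lceil w^{1+\epsilon}\rceil$ and letting $\epsilon\to0$ gives
\begin{equation}
P(w)=w^{-1/q+o(1)}.
\end{equation}

\medskip\noindent
{\bf Comparison with the simulations of \cite{ME}.} These were made at
$\alpha=0.04$, and we take the attractors to be as reported there. Similar
exponential rates were seen in the zero phase ($\theta=0.25$) and on the chaotic
attractor that visits both signs ($\theta=0.7$). Provided the latter has a
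symmetric measure satisfying (M), Eq.~(\ref{two}) gives the rate $\ln2$ for both.
At $\theta=0.3$ the retrieval overlap is small. Equation~(\ref{fixed}) approaches
$2^{-w}$ at fixed $w$ when $m$ and $q$ are small, so the power law appears only at
larger $w$.

The slower decay found after the splitting ($\theta=1.0$) corresponds to the power
law (\ref{gamma}). The same law covers the regimes described as frozen
($\theta=1.2$ and $1.3$). For any positive attractor,
$v_0\cdot e\ge x_0/\sqrt{1-x_0^2}$, whence
\[
\gamma\le(\min A)^{-2}-1 .
\]
The reported overlap $m\approx0.93$ thus gives $\gamma\lesssim0.16$. So slow a
decay is hard to tell from freezing in a run of $500$ steps.

\section*{4. Conclusion}

The connection between flipping activity and attractor structure, observed
numerically in \cite{ME}, has been given an exact form. The fraction of neurons
that keep their state decays as $2^{-w+o(w)}$ on symmetric mixing attractors, as a
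stretched exponential on the splitting line, and as a power law on attractors
disjoint from their mirror images. In the limit (\ref{limit}) there is no separate
frozen regime: the second and third regimes of \cite{ME} obey the same law, with
different exponents.

The absence of freezing holds for all parameters, and the formula for $\gamma$ for
every ergodic measure. The rate $\ln2$ was proved under the mixing condition (M),
and we do not claim it for every symmetric attractor. Parts (b) and (d) of
Theorem 2 concern the tail of $P(w)$ along a typical orbit.

All results take the size and the connectivity to infinity before the time. They do
not exclude frozen neurons at a fixed connectivity, such as the value $C=100$ used
in the simulations. It remains to find how long the laws derived here persist when
$C$ and $N$ are finite.

\end{document}
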